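\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\El}{\mathcal E}

\title{An optimal form of Hersch's inequality on every closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed surface, orientable or not, and let $\Lambda_k(M)$ be the supremum of the $k$-th eigenvalue of the Laplacian over the metrics of area one. We prove that, for every metric of area $A$ and every $k\ge1$, the ellipsoid with semi-axes $\lambda_k^{-1/2},\lambda_{k+1}^{-1/2},\lambda_{k+2}^{-1/2}$ has area at least $4\pi A/\Lambda_k(M)$. On the sphere, equality holds along a two-parameter family of non-homothetic metrics. It follows that
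$$\frac1{\lambda_k}+\frac1{\lambda_{k+1}}+\frac1{\lambda_{k+2}}\ge\frac{3A}{\Lambda_k(M)},$$
which gives in particular the sharp form of Hersch's inequality on the torus and on the Klein bottle. The proof rests on a vector field on the ellipsoid, which we construct by separation of variables.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $g$ be a smooth Riemannian metric on a closed connected surface $M$. Denote by $A(g)$ its area and by $0=\lambda_0<\lambda_1(g)\le\lambda_2(g)\le\cdots$ the eigenvalues of its Laplacian. The numbers
$$\Lambda_k(M)=\sup_g\lambda_k(g)A(g)$$
are finite (see \cite{Kor}, and \cite{Kok} for the non-orientable case). A metric attaining the supremum will be called \emph{$\lambda_k$-maximal}.

The first of these numbers to be computed was $\Lambda_1(\mathbb S^2)=8\pi$. Hersch \cite{H} obtained it from the stronger inequality
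\begin{equation}\label{hersch}
\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}\ge\frac{3A}{8\pi}.
\end{equation}
Several other values are now known. One has $\Lambda_k(\mathbb S^2)=8\pi k$ \cite{KNPP} and $\Lambda_k(\mathbb RP^2)=4\pi(2k+1)$ \cite{Ka}. On the torus, $\Lambda_1=8\pi^2/\sqrt3$ \cite{N} and $\Lambda_2=8\pi^2/\sqrt3+8\pi$ \cite{Pi}. On the Klein bottle, $\Lambda_1=12\pi E(2\sqrt2/3)$, where $E$ is the complete elliptic integral of the second kind \cite{JNP,EGJ,CKM}. In genus two, $\Lambda_1=16\pi$ \cite{NS}. Each of these results bounds a single eigenvalue, and two questions arise:
\begin{enumerate}
\item Does (\ref{hersch}) hold on every surface, with $\Lambda_1(M)$ in place of $8\pi$? Does it hold for higher eigenvalues?
\item Is the sum of the reciprocals the best function of three eigenvalues for which such a bound is true?
\end{enumerate}

The search for an analogue of (\ref{hersch}) on the torus goes back to Berger \cite{B}. Yang and Yau \cite{YY} proved (\ref{hersch}) with $8\pi d$ in place of $8\pi$ on conformal branched covers of the sphere of degree $d$. Their constant is sharp in genus two, but not on the torus. Recently, Wang and Zeng \cite{WZ2} obtained sharp bounds for sums of reciprocals within the conformal classes that admit a minimal immersion into a sphere by first eigenfunctions. This covers one conformal class on the Klein bottle and two on the torus. In \cite{WZ1} they studied the joint range of $(\lambda_1,\lambda_2)$ on the sphere; that paper also gives an account of related bounds of Eddaoudi.

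\medskip
The purpose of this paper is to answer both questions. For $\mu=(\mu_1,\mu_2,\mu_3)$ with $\mu_1\ge\mu_2\ge\mu_3>0$ and for $N\ge3$, set
$$\ell_i=1/\mu_i,\qquad L=\operatorname{diag}(\ell_1,\ell_2,\ell_3,\dots,\ell_3),\qquad \El^N_\mu=\{x\in\mathbb R^N:\langle Lx,x\rangle=1\}.$$
Let $S(\mu)$ be the area of the surface $\El^3_\mu$, whose semi-axes are the $\sqrt{\mu_i}$. We write $\tr_P$ for the trace on a subspace $P$. On $\El^3_\mu$, let $g_\mu$ be the induced metric multiplied by $\tr_{T_x\El}L/|Lx|^2$.

\begin{theorem}\label{main}
For every closed connected surface $M$, every $k\ge1$ and every metric $g$ on $M$, one has
\begin{equation}\label{ineq}
S\left(\frac1{\lambda_k(g)},\frac1{\lambda_{k+1}(g)},\frac1{\lambda_{k+2}(g)}\right)\ge\frac{4\pi A(g)}{\Lambda_k(M)}.
\end{equation}
Equality holds if and only if either $g$ is $\lambda_k$-maximal, or $M=\mathbb S^2$, $k=1$ and $g$ is isometric to $g_\mu$ with $\mu_i=1/\lambda_i(g)$. The second case occurs for every $\mu$ with $\mu_1/\mu_3$ close enough to $1$.
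\end{theorem}

The last assertion answers question (2): near the diagonal, $S$ cannot be replaced by any smaller function in a statement valid for all surfaces. Since
\begin{equation}\label{S}
S(\mu)=\int_{\mathbb S^2}\sqrt{\mu_2\mu_3z_1^2+\mu_1\mu_3z_2^2+\mu_1\mu_2z_3^2}\,dz,
\end{equation}
the Cauchy--Schwarz inequality gives
$$\frac{S(\mu)}{4\pi}\le\sqrt{\frac{\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3}3}\le\frac{\mu_1+\mu_2+\mu_3}3,$$
with equality throughout only when $\mu_1=\mu_3$. Question (1) is therefore answered by the following

\begin{corollary}\label{cor}
For every $M$, $k$ and $g$ as above,
$$\frac1{\lambda_k(g)}+\frac1{\lambda_{k+1}(g)}+\frac1{\lambda_{k+2}(g)}\ge\frac{3A(g)}{\Lambda_k(M)}.$$
The constant is sharp, and equality holds exactly for the $\lambda_k$-maximal metrics. In particular,
$$\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}\ge
\begin{cases}\dfrac{3\sqrt3\,A}{8\pi^2}&\text{on the torus,}\\[3mm]
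\dfrac{A}{4\pi E(2\sqrt2/3)}&\text{on the Klein bottle.}\end{cases}$$
\end{corollary}

By \cite{N} and \cite{EGJ}, equality in these two cases characterizes, up to homothety, the flat equilateral metric and the metric found in \cite{JNP}. The round sphere shows that the sum of four reciprocals need not be at least $4A/\Lambda_k(M)$.

The proof of Theorem \ref{main} uses neither the value of $\Lambda_k(M)$ nor the existence of a maximal metric. Petrides \cite{P1} showed that critical metrics for combinations of eigenvalues correspond to minimal surfaces in ellipsoids; the metrics $g_\mu$ are the simplest examples. What we need is an inequality satisfied by all such surfaces. Put
$$c(\mu)=\frac2{S(\mu)}\sum_{i=1}^3\frac{\partial S}{\partial\mu_i}(\mu).$$

\begin{theorem}\label{field}
There is a smooth tangent vector field $Y$ on $\El^N_\mu$ such that, for every tangent $2$-plane $P$,
\begin{equation}\label{plane}
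\tr_PL-\tr_PDY\ge c(\mu).
\end{equation}
Equality holds if and only if the orthogonal complement of $P$ in $T_x\El^N_\mu$ is orthogonal to each coordinate vector $e_i$ with $\mu_i>\mu_3$. Moreover, $Y$ and $DY$ are bounded independently of $N$, and locally uniformly in $\mu$.
\end{theorem}

In particular, the mean of $\tr_PL$ over a closed minimal surface of $\El^N_\mu$ is at least $c(\mu)$, which is its mean over $\El^3_\mu$.

In Section 2 we deduce (\ref{ineq}) from Theorem \ref{field}. If (\ref{ineq}) failed, Ekeland's principle would produce almost minimal surfaces violating this bound on the mean. In Section 3 we construct $Y$. Its divergence is computed in Jacobi's elliptic coordinates, where the variables separate, and (\ref{plane}) follows from a relation between complete elliptic integrals. We conclude with the case of equality.

\section{Preliminaries: reduction of the problem}

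By (\ref{S}), the function $S$ is smooth, homogeneous of degree one, and has positive partial derivatives. The map $(I+tL)^{1/2}$ sends $\El^3_\mu$ onto $\El^3_{\mu+(t,t,t)}$. By the first variation of area,
\begin{equation}\label{c}
c(\mu)\ \text{ is the mean of }\tr_{T_x\El}L\text{ over }\El^3_\mu.
\end{equation}
Hence $c(\mu)>2\ell_1$ whenever $\mu_1>\mu_3$.

Fix $k\ge1$ and $\eta\in[0,1)$, and set
$$F(\mu)=S(\mu)^{1-\eta}\mu_1^\eta,\qquad\theta_i=\partial\log F/\partial\mu_i>0.$$
Then
\begin{equation}\label{theta}
\sum_{i}\theta_i\mu_i=1,\qquad\sum_i\theta_i=(1-\eta)\frac{c(\mu)}2+\eta\ell_1.
\end{equation}
Let $I$ be the infimum of $\log F(1/\lambda_k,1/\lambda_{k+1},1/\lambda_{k+2})$ over the smooth metrics of area one. It is finite because $\Lambda_{k+2}(M)$ is finite.

We first enlarge the space of metrics. The completion below, and the auxiliary function $\vartheta$ in Proposition \ref{prop}, follow the variational method of Petrides (see \cite{P2}). We give the details needed here.

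Fix a smooth metric $g_0$ of area one, with area measure $dv$, and let $\|f\|^2=\int(|\nabla f|^2_{g_0}+f^2)\,dv$ on $H^1(M)$. We use two complete metric spaces.
\begin{itemize}
\item $\mathcal G$ is the space of continuous metrics with area measure $dv$, with the distance $\sup_{w\ne0}|\log(g'(w,w)/g(w,w))|$. We write $\mathcal D_g$ for the Dirichlet form of $g$.
\item $\mathcal B$ is the closure, in the operator norm on $H^1(M)$, of the set of forms $b_\beta(f,f')=\int\beta ff'\,dv$ with $\beta\ge0$ continuous.
\end{itemize}
Every $b\in\mathcal B$ is compact and satisfies
\begin{equation}\label{pos}
\sum_jf_jf_j'\ge0\ \text{ a.e.}\quad\Longrightarrow\quad\sum_jb(f_j,f_j')\ge0.
\end{equation}

Let $\mathcal X$ be the closed ball of radius $1/4$ about $(g_0,b_1)$, for the sum of the two distances. On $\mathcal X$ one has $\frac12\|f\|^2\le(\mathcal D_g+b)(f,f)\le2\|f\|^2$ and $\frac34\le b(1,1)\le\frac54$. The eigenvalues $1=\tau_0>\tau_1\ge\tau_2\ge\cdots$ of $b$ relative to $\mathcal D_g+b$ depend continuously on $(g,b)$. Put $a_j=\tau_j/(1-\tau_j)$, so that the corresponding eigenfunctions satisfy $b(u,\cdot)=a_j\mathcal D_g(u,\cdot)$.

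If $g$ and $\beta>0$ are smooth and $b=b_\beta$, then $a_j=1/\lambda_j(\beta g)$ and $b(1,1)=A(\beta g)$. Such pairs are dense. Therefore
\begin{equation}\label{lower}
a_j\ge\frac{b(1,1)}{\Lambda_j(M)},\qquad\Phi(g,b):=\log\frac{F(a_k,a_{k+1},a_{k+2})}{b(1,1)}\ge I.
\end{equation}
Note that $\Phi$ does not change when $b$ is multiplied by a positive constant.

A continuous, symmetric, trace-free endomorphism field $h$ defines a path $g_t=g(e^{-th}\cdot,\cdot)$ in $\mathcal G$. We call $(g,b)$ \emph{$\varepsilon$-critical} if $b(1,1)=1$, if $\frac13\|f\|^2\le(\mathcal D_g+b)(f,f)\le3\|f\|^2$, and if
\begin{equation}\label{crit}
\frac d{dt}\Big|_{t=0^+}\Phi(g_t,b+tb_\beta)\ge-\varepsilon(\|h\|_\infty+\|b_\beta\|)
\end{equation}
for all such $h$ and all continuous $\beta\ge0$.

Suppose that $0<\varepsilon<1/2$ and that $g_0$ is chosen with $\Phi(g_0,b_1)\le I+\varepsilon^2/4$. Ekeland's principle \cite{Ek} gives a pair in $\mathcal X$, within distance $\varepsilon/2$ of the centre, at which $\Phi\le I+\varepsilon^2/4$ and the downward slope of $\Phi$ is at most $\varepsilon/2$. Dividing its second component by its mass gives an $\varepsilon$-critical pair with the same value of $\Phi$.

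For a linear map $B$ from a Euclidean plane to $\mathbb R^N$, with singular values $\sigma_1\ge\sigma_2$, put $e(B)=\sigma_1^2-\sigma_2^2$. This is the maximum of $\tr(BhB^*)$ over the symmetric trace-free $h$ of norm at most one. Forms applied to vector-valued functions are summed over the components.

\begin{proposition}\label{prop}
Let $(g,b)$ be $\varepsilon$-critical, with $\varepsilon\ge0$. Set $\mu=(a_k,a_{k+1},a_{k+2})$ and assume $\mu_1>\mu_3$. Then there exist $N\ge3$, $y\in H^1(M,\mathbb R^N)$ and $\vartheta\in H^1(M)$ with $\|\vartheta\|\le1$ such that, with $x=L^{-1/2}y$,
\begin{enumerate}
\item[(a)] $\mathcal D_g(y,\varphi)=b(Ly,\varphi)$ for all $\varphi\in H^1(M,\mathbb R^N)$;
\item[(b)] $\int|dy|^2\,dv=\sum_i\theta_i$ and $\int|dx|^2\,dv=b(y,y)=1$;
\item[(c)] $|y|^2+\varepsilon\vartheta^2\ge1$ almost everywhere;
\item[(d)] $\int e(dx)\,dv\le\varepsilon$.
\end{enumerate}
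\end{proposition}

\begin{proof}
Choose $\mathcal D_g$-orthonormal eigenfunctions for $\mu_1,\mu_2,\mu_3$. Let $U$ be the span of those whose eigenvalue exceeds $\mu_3$, so that $\dim U\in\{1,2\}$. Let $\mathcal W$ be the compact set of $\mathcal D_g$-orthonormal triples $(w_1,w_2,w_3)$ such that $w_i$ is an eigenfunction for $\mu_i$, and $w_i\in U$ whenever $\mu_i>\mu_3$.

Consider the path in (\ref{crit}). The right derivatives of the $a_j$ issuing from an eigenvalue $a$ are the eigenvalues, in decreasing order and relative to $\mathcal D_g$, of the form
$$w\longmapsto\int\big(\beta w^2-a\,g(h\nabla w,\nabla w)\big)\,dv$$
on the eigenspace of $a$ (see \cite{Kato}). If $a>\mu_3$, the indices from $\{k,k+1\}$ that belong to this eigenspace are its last ones. By interlacing, their derivatives are bounded above by the eigenvalues of the restriction of the form to the part of $U$ in this eigenspace. Since the $\theta_i$ are positive, the left-hand side of (\ref{crit}) is at most
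$$\max_{\mathcal W}\int\Big[\Big(\sum_i\theta_iw_i^2-1\Big)\beta-\sum_i\theta_i\mu_i\,g(h\nabla w_i,\nabla w_i)\Big]dv.$$

Let $\mathcal Q$ be the convex hull of the tensors $\sum_i\theta_iw_i\otimes w_i$. Diagonalizing on each eigenspace, we write any element of $\mathcal Q$ as $\sum_{j\le N}y_j\otimes y_j$. Here $y_1$ and $y_2$ lie in the eigenspaces of $\mu_1$ and $\mu_2$, and the other $y_j$ lie in that of $\mu_3$. Such a $y$ satisfies (a), and it satisfies (b) by (\ref{theta}).

The set $\mathcal P=\{\vartheta^2:\|\vartheta\|\le1\}$ is compact in $L^1$ by Rellich's theorem. It is convex because $p\mapsto\int|\nabla\sqrt p|^2$ is convex. Also $\|b_\beta\|=\max_{\mathcal P}\int\beta\vartheta^2\,dv$. Thus, for each $(\beta,h)$, the maximum over $\mathcal Q\times\mathcal P$ of
$$\int(|y|^2+\varepsilon\vartheta^2-1)\beta\,dv-\int\tr(dx\,h\,dx^*)\,dv+\varepsilon\|h\|_\infty$$
is nonnegative. This expression is continuous and affine on the compact convex set $\mathcal Q\times\mathcal P$, and convex in $(\beta,h)$. By the minimax theorem \cite{F}, a single element of $\mathcal Q\times\mathcal P$ makes it nonnegative for all $(\beta,h)$. Taking $h=0$ gives (c), and taking $\beta=0$ gives (d).
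\end{proof}

\begin{proof}[Proof of (\ref{ineq}), assuming Theorem \ref{field}]
It suffices to show that $e^I\ge(4\pi)^{1-\eta}/\Lambda_k(M)$ for every $\eta\in(0,1)$, and then to let $\eta\to0$. Suppose instead that
$$e^I<F_0<(4\pi)^{1-\eta}/\Lambda_k(M).$$
The set
$$\mathcal K=\{\mu:\ \mu_1\ge\mu_2\ge\mu_3\ge1/\Lambda_{k+2}(M),\ \ \mu_1\ge1/\Lambda_k(M),\ \ F(\mu)\le F_0\}$$
is compact, since $F(\mu)\ge(4\pi\mu_3)^{1-\eta}\mu_1^\eta$. It contains no point with $\mu_1=\mu_3$. By (\ref{lower}), for every small $\varepsilon>0$ there is an $\varepsilon$-critical pair whose triple $\mu$ lies in $\mathcal K$. Apply Proposition \ref{prop} to it. The constants below depend only on $\mathcal K$ and $\eta$, and not on $g_0$, $N$ or $\varepsilon$.

Add one coordinate, and put
$$\hat y=(y,\sqrt\varepsilon\,\vartheta),\qquad\hat x=L^{-1/2}\hat y,\qquad\rho=|\hat y|\ge1,\qquad z=\hat x/\rho\in\El^{N+1}_\mu.$$
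By (b), $\|\hat y\|\le C$. By (a),
\begin{equation}\label{almost}
|\mathcal D_g(\hat y,\varphi)-b(L\hat y,\varphi)|\le C\sqrt\varepsilon\,\|\varphi\|,
\end{equation}
and the same estimate holds for $\hat x$.

We first take $\varphi=(1-1/\rho)\hat y$, whose norm is bounded. Pointwise,
$$\langle d\hat y,d\varphi\rangle=\Big(1-\frac1\rho\Big)|d\hat y|^2+\frac{|d\rho|^2}\rho\ge|d\rho|^2,\qquad\langle L\hat y,\varphi\rangle\le\ell_3(|\hat y|^2-1).$$
Using (\ref{pos}), (\ref{almost}) and (b), we obtain
$$\int|d\rho|^2\,dv\le\ell_3\,\varepsilon\,b(\vartheta,\vartheta)+C\sqrt\varepsilon\le C\sqrt\varepsilon.$$
The map $B=\rho\,dz=d\hat x-z\,d\rho$ takes values in $T_z\El^{N+1}_\mu$. It therefore differs from $(dx,0)$ by $O(\varepsilon^{1/4})$ in $L^2$. In particular, $\int e(B)\,dv=O(\varepsilon^{1/4})$ by (d).

Next we take $\varphi=\rho\,Y(z)$ in the estimate for $\hat x$. Its norm is bounded, and $d\varphi=DY\,B+Y\,d\rho$. Since $\langle L\hat x,\varphi\rangle=0$ pointwise, (\ref{pos}) gives $b(L\hat x,\varphi)=0$. Hence
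$$\int\langle B,DY\,B\rangle\,dv=O(\varepsilon^{1/4}).$$

By Theorem \ref{field}, the bounded operator $L-DY-\frac12c(\mu)\,\mathrm{Id}$ has nonnegative trace on every tangent plane. The singular value decomposition of $B$ then gives
$$\big\langle B,\big(L-DY-\tfrac12c(\mu)\,\mathrm{Id}\big)B\big\rangle\ge-C\,e(B).$$
We integrate, and use (b) together with $\langle dx,L\,dx\rangle=|dy|^2$. This yields $\sum_i\theta_i-\frac12c(\mu)\ge-C\varepsilon^{1/4}$. By (\ref{theta}), it means that
$$\eta\big(\tfrac12c(\mu)-\ell_1\big)\le C\varepsilon^{1/4}.$$
The left-hand side has a positive minimum on $\mathcal K$, a contradiction for small $\varepsilon$.
\end{proof}

\section{Study of the ellipsoid: proof of results}

\subsection{The vector field}
For $s\ge0$, set
$$\alpha_i=\frac1{\mu_i+s},\qquad\delta_i=1-\frac{\mu_3}{\mu_i},\qquad\Delta(s)=\sqrt{s(\mu_1+s)(\mu_2+s)(\mu_3+s)}.$$
Let $dm$ be the positive multiple of the finite measure $ds/\Delta(s)$ on $(0,\infty)$ for which
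\begin{equation}\label{norm}
\mu_3\int(\alpha_1+\alpha_2+\alpha_3)\,dm=1.
\end{equation}
Put $q_s=1-\delta_1\alpha_1x_1^2-\delta_2\alpha_2x_2^2$. On $\El^N_\mu$ one has $q_s\ge\mu_3/\mu_1$ and
\begin{equation}\label{q}
\alpha_3q_s=\ell_1\alpha_1x_1^2+\ell_2\alpha_2x_2^2+\ell_3\alpha_3\sum_{j\ge3}x_j^2.
\end{equation}
In particular, $|Lx|^2=\ell_3q_0$. Define $V=(V_1,V_2,0,\dots,0)$ by
$$V_i=\frac{q_0}2\int\frac{\partial\log q_s}{\partial x_i}\,dm=-\delta_ix_i\int\frac{q_0}{q_s}\,\alpha_i\,dm.$$
Our vector field is the tangential part of $V$:
$$Y=V-(\omega-1)Lx,\qquad\omega=1+\frac{\langle V,Lx\rangle}{\ell_3q_0}.$$
The functions $V$ and $\omega$ depend only on $(x_1,x_2)$ and $\mu$, and they do so smoothly. The bounds asserted in Theorem \ref{field} follow.

Consider the quadratic form
$$T(w)=\langle DV\,w,w\rangle+\omega\big(\ell_3|w|^2-\langle Lw,w\rangle\big),$$
which involves only $w_1$ and $w_2$. For a tangent plane $P$ we have $\tr_PDY=\tr_PDV-(\omega-1)\tr_PL$. Hence
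\begin{equation}\label{T}
\tr_PL-\tr_PDY=2\ell_3\omega-\tr_PT.
\end{equation}
Theorem \ref{field} will follow from

\begin{proposition}\label{pro}
The field $Y$ has the following properties.
\begin{enumerate}
\item If $N=3$, then $\tr_{T_x\El}L-\dv Y=c(\mu)$ at every point.
\item For every $N$, at every point of $\El^N_\mu$ and for every $w\in\mathbb R^N$,
$$T(w)\ge\frac12\,\delta_1w_1^2\int\alpha_2\,dm+\delta_2w_2^2\int\alpha_1\,dm.$$
\end{enumerate}
\end{proposition}

\subsection{Separation of variables}
Let $N=3$ and $\mu_1>\mu_2>\mu_3$, and put $R(t)=(t-\mu_1)(t-\mu_2)(t-\mu_3)$. On each open octant of $\El^3_\mu$, Jacobi's coordinates $u\in(\mu_2,\mu_1)$ and $v\in(\mu_3,\mu_2)$ are defined by the identity in $t$
\begin{equation}\label{jacobi}
\sum_i\frac{\ell_ix_i^2}{\mu_i-t}=-\frac{(t-u)(t-v)}{R(t)}.
\end{equation}
They satisfy $\partial_ux_i=-x_i/(2(\mu_i-u))$, and similarly for $v$. Differentiating (\ref{jacobi}), and its product with $t$, at $t=u$ and $t=v$ gives the classical formulas
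$$ds^2_{\El}=\frac{u-v}4\left(-\frac{u\,du^2}{R(u)}+\frac{v\,dv^2}{R(v)}\right),\qquad\tr_{T_x\El}L=\frac1u+\frac1v.$$
By (\ref{q}) and (\ref{jacobi}), we have $q_s=\alpha_1\alpha_2(u+s)(v+s)$. Therefore, with $\phi(t)=\int(t+s)^{-1}dm$,
$$Y=\frac2{\mu_1\mu_2}\cdot\frac{uR(v)\phi(v)\,\partial_v-vR(u)\phi(u)\,\partial_u}{u-v}.$$
The area element is $\frac14(u-v)\sqrt{uv/|R(u)R(v)|}\,du\,dv$. Setting $\Pi(t)=tR(t)$, we get
\begin{equation}\label{div}
\dv Y=\frac2{\mu_1\mu_2}\cdot\frac{\frac uvH(v)-\frac vuH(u)}{u-v},\qquad H=\Pi\phi'+\frac12\Pi'\phi.
\end{equation}

\subsection{Proof of Proposition \ref{pro}(1)}
By continuity in $\mu$, we may assume $\mu_1>\mu_2>\mu_3$. We claim that $H$ is a polynomial of degree at most two on $(0,\infty)$. Indeed, $\Pi$ is a quartic with $\Pi(-s)=\Delta(s)^2$. Expanding it at $t=-s$ gives the classical identity
$$-\frac{\Pi(t)}{(t+s)^2}+\frac{\Pi'(t)}{2(t+s)}=\Delta(s)\,\frac{\partial}{\partial s}\left(\frac{\Delta(s)}{t+s}\right)+p_s(t),$$
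where $p_s$ is a polynomial of degree at most two. Differentiate three times in $t$ and integrate against $dm$. This shows that $H'''(t)$ is a multiple of $\big[\Delta(s)/(t+s)^4\big]_{s=0}^{s=\infty}=0$, which proves the claim.

Now $H(\mu_i)=\frac12\mu_iR'(\mu_i)\phi(\mu_i)$. Lagrange interpolation at the three points $\mu_i$, together with (\ref{norm}), gives
$$H(0)=-\frac{R(0)}2\sum_i\phi(\mu_i)=\frac{\mu_1\mu_2}2.$$
In (\ref{div}), the quadratic term of $H$ cancels and its linear term contributes a constant. Hence
$$\dv Y=\frac1u+\frac1v+\text{constant}.$$
So $\tr_{T_x\El}L-\dv Y$ is constant on $\El^3_\mu$. By (\ref{c}) and the divergence theorem, its value is $c(\mu)$.

\subsection{Proof of Proposition \ref{pro}(2)}
For $i=1,2$, put
$$p_i=\sqrt{\delta_i}\,w_i,\qquad\xi_i=\frac{\sqrt{\delta_i}\,\alpha_ix_i}{\sqrt{q_s}},\qquad n=\frac{\delta_1\ell_1\alpha_1x_1^2+\delta_2\ell_2\alpha_2x_2^2}{q_s}.$$
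Since $\delta_i\le1$ and $\alpha_1\le\ell_1$, formula (\ref{q}) shows that
\begin{equation}\label{bounds}
0\le n\le\alpha_3,\qquad\xi_1^2\le\alpha_3.
\end{equation}
From $\ell_i-\alpha_i=s\ell_i\alpha_i$ we obtain
$$\frac{q_0}{q_s}=1-sn,\qquad\frac\partial{\partial x_j}\frac{q_0}{q_s}=-\frac{2s(\ell_j+n)\delta_j\alpha_jx_j}{q_s}.$$
By (\ref{norm}) we also have
$$\omega=1-\mu_3\int n\,dm=\mu_3\int(\alpha_1+\alpha_2+\alpha_3-n)\,dm.$$
As $\ell_3-\ell_i=\ell_3\delta_i$, these formulas give
\begin{align*}
T(w)=\int\Big[&(\alpha_2+\alpha_3-n+sn\alpha_1)\,p_1^2+(\alpha_1+\alpha_3-n+sn\alpha_2)\,p_2^2\\
&+2s(\ell_1+n)\langle\xi,p\rangle^2+2s(\ell_2-\ell_1)\langle\xi,p\rangle\,\xi_2p_2\Big]dm.
\end{align*}
Only the last term can be negative, and $\langle\xi,p\rangle\,\xi_2p_2\ge-\frac14\xi_1^2p_1^2$. Using (\ref{bounds}), we find
$$T(w)\ge\int\Big[\Big(\alpha_2-\frac12\ell_2s\alpha_3\Big)p_1^2+\alpha_1p_2^2\Big]dm.$$

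The coefficient of $p_1^2$ is negative for large $s$, but its integral is positive. Indeed, $s/\Delta(s)$ vanishes at $0$ and at $\infty$, and its derivative is
$$\frac{1-s(\alpha_1+\alpha_2+\alpha_3)}{2\Delta(s)}.$$
Since $1-s\alpha_2=\mu_2\alpha_2$, we obtain
$$\int\alpha_2\,dm=\ell_2\int s(\alpha_1+\alpha_3)\,dm\ge\ell_2\int s\alpha_3\,dm.$$
Assertion (2) follows.

\subsection{Proof of Theorem \ref{field}}
The trace of $T$ on $T_x\El^N_\mu$ equals $T(e_1)+T(e_2)-T(Lx)/(\ell_3q_0)$. This is a function of $(x_1,x_2)$ which does not depend on $N$. By (\ref{T}) with $N=3$ and Proposition \ref{pro}(1), it equals $2\ell_3\omega-c(\mu)$. Let $P^\perp$ be the orthogonal complement of $P$ in $T_x\El^N_\mu$. Then (\ref{T}) becomes
$$\tr_PL-\tr_PDY=c(\mu)+\tr_{P^\perp}T.$$
The form $T$ involves only the $w_i$ with $\delta_i>0$, and by Proposition \ref{pro}(2) it is positive definite in these variables. This proves (\ref{plane}) and describes its case of equality. Inequality (\ref{ineq}) is now established.

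\subsection{On the case of equality}
If $g$ is $\lambda_k$-maximal, the left-hand side of (\ref{ineq}) is at most $4\pi/\lambda_k=4\pi A/\Lambda_k(M)$, so equality holds. Conversely, equality with $\lambda_k=\lambda_{k+2}$ means that $g$ is $\lambda_k$-maximal.

For the metric induced on $\El^3_\mu$, the Laplacian of the position vector is $-(\tr_{T_x\El}L/|Lx|^2)Lx$. Hence the coordinates $x_i$ are eigenfunctions of $g_\mu$, with eigenvalues $\ell_i$. Since $\sum\ell_ix_i^2=1$,
$$A(g_\mu)=\sum_i\int|dx_i|^2=2S(\mu).$$
So equality holds in (\ref{ineq}), with $k=1$, whenever the $\ell_i$ are the first three eigenvalues of $g_\mu$. This is the case when $\mu_1/\mu_3$ is close to $1$, because $g_\mu$ is then close to a round metric up to scale.

Finally, suppose that equality holds for a metric $g$ of area one with $\lambda_k<\lambda_{k+2}$. Take $g_0=g$ and $\eta=0$ in Section 2. The pair $(g,b_1)$ minimizes $\Phi$, so it is $0$-critical. The components of the map $y$ given by Proposition \ref{prop} are smooth eigenfunctions. By (b) and (c), $|y|=1$. Applying the Laplacian to this identity gives $|dy|^2=\langle Ly,y\rangle>0$. By (d), the map $x$ is then a conformal immersion into $\El^N_\mu$.

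Testing its equation with $Y(x)$ and using (\ref{theta}), we get
$$\int\big\langle dx,\big(L-DY-\tfrac12c(\mu)\,\mathrm{Id}\big)dx\big\rangle\,dv=\sum_i\theta_i-\frac{c(\mu)}2=0.$$
Thus every tangent plane of $x$ gives equality in (\ref{plane}). Let $x'$ consist of the components of $x$ with eigenvalue $\ell_3$. It is not identically zero, since $\theta_3>0$. We work near a point where $x'\ne0$, and distinguish two cases.
\begin{itemize}
\item If $\mu_2>\mu_3$, then $P^\perp$ is orthogonal to $e_1$, $e_2$ and $Lx$. By counting dimensions, it is the orthogonal complement of $x'$ in $\mathbb R^{N-2}$. Hence $x'/|x'|$ is locally constant.
\item If $\mu_2=\mu_3$, then $P$ contains the tangential part of $e_1$. The surface is locally a union of meridians $(x_1(t),r(t)\gamma(\tau))$, where $\gamma$ is a unit-speed curve in the unit sphere. Its metric is $dt^2+r^2d\tau^2$, so the Laplacian of $x'$ is $\gamma''/r$ plus a multiple of $\gamma$. This Laplacian is parallel to $x'$, so $\gamma$ is a great circle.
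\end{itemize}

In both cases, unique continuation for eigenfunctions shows that $x(M)$ lies in an isometric copy of $\El^3_\mu$. An immersion of $M$ into this surface is a covering, hence a diffeomorphism. So $M=\mathbb S^2$, and the eigenvalue equation for $x$ gives $g=x^*g_\mu$. Moreover, $1=A(g)=2S(\mu)=8\pi/\Lambda_k(\mathbb S^2)$, which forces $k=1$ by \cite{KNPP}. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{KNPP}

\bibitem[B]{B} M. Berger, \emph{Sur les premi\`eres valeurs propres des vari\'et\'es riemanniennes}, Compositio Math. 26 (1973).

\bibitem[CKM]{CKM} D. Cianci, M. Karpukhin and V. Medvedev, \emph{On branched minimal immersions of surfaces by first eigenfunctions}, Ann. Global Anal. Geom. 56 (2019).

\bibitem[Ek]{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974).

\bibitem[EGJ]{EGJ} A. El Soufi, H. Giacomini and M. Jazar, \emph{Greatest least eigenvalue of the Laplacian on the Klein bottle}, arXiv:math/0506585; \emph{A unique extremal metric for the least eigenvalue of the Laplacian on the Klein bottle}, Duke Math. J. 135 (2006).

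\bibitem[F]{F} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953).

\bibitem[H]{H} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970).

\bibitem[JNP]{JNP} D. Jakobson, N. Nadirashvili and I. Polterovich, \emph{Extremal metric for the first eigenvalue on a Klein bottle}, Canad. J. Math. 58 (2006).

\bibitem[Ka]{Ka} M. Karpukhin, \emph{Index of minimal spheres and isoperimetric eigenvalue inequalities}, Invent. Math. 223 (2021).

\bibitem[KNPP]{KNPP} M. Karpukhin, N. Nadirashvili, A. Penskoi and I. Polterovich, \emph{An isoperimetric inequality for Laplace eigenvalues on the sphere}, J. Differential Geom. 118 (2021).

\bibitem[Kat]{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem[Kok]{Kok} G. Kokarev, \emph{Conformal volume and eigenvalue problems}, arXiv:1712.08150.

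\bibitem[Kor]{Kor} N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. 37 (1993).

\bibitem[N]{N} N. Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. 6 (1996).

\bibitem[NS]{NS} S. Nayatani and T. Shoda, \emph{Metrics on a closed surface of genus two which maximize the first eigenvalue of the Laplacian}, C. R. Math. Acad. Sci. Paris 357 (2019).

\bibitem[P1]{P1} R. Petrides, \emph{Extremal metrics for combinations of Laplace eigenvalues and minimal surfaces into ellipsoids}, J. Funct. Anal. (2023).

\bibitem[P2]{P2} R. Petrides, \emph{Geometric spectral optimization on surfaces}, arXiv:2410.13347.

\bibitem[Pi]{Pi} A. Pigazzini, \emph{The Kao--Lai--Osting conjecture for the second Laplace eigenvalue on Riemannian two-tori}, arXiv:2611.31024.

\bibitem[WZ1]{WZ1} Z. Wang and Q. Zeng, \emph{Improvements of classical eigenvalue inequalities I: quantitative Hersch-deficit and the joint spectral range on the two-sphere}, arXiv:2609.32443.

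\bibitem[WZ2]{WZ2} Z. Wang and Q. Zeng, \emph{Improvements of classical eigenvalue inequalities II: sharp reciprocal sums of minimal immersions}, arXiv:2612.05232.

\bibitem[YY]{YY} P. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980).

\end{thebibliography}

\end{document}
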